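\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\e}{\epsilon}
\newcommand{\ot}{\otimes}
\newcommand{\ov}{\overline}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\val}{\mathsf{v}}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Tensor products of extremal weight modules in infinite rank]
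{Socle filtrations, saturated crystal lattices, and tensor products of extremal weight modules of arbitrary level in infinite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the socle filtration of every finite tensor product of extremal weight modules over the quantum groups of types $A_{+\infty}$, $A_\infty$, $B_\infty$, $C_\infty$ and $D_\infty$. This extends a theorem of Kwon and Lee in type $A_{+\infty}$. If two factors have levels of opposite signs, the socle is zero. Otherwise the socle filtration is defined by a convex function on the weights, and we give a closed formula for its layers. In the latter case we also prove that every subquotient has a saturated crystal lattice, using the $q$-adic completion of its socle. This confirms and strengthens an expectation of Kwon and Lee.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Extremal weight modules in infinite rank}
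Let $\g$ be of type $A_{+\infty}$, $A_\infty$, $B_\infty$, $C_\infty$ or $D_\infty$, and let $P$ be the lattice spanned by its fundamental weights. For $\la\in P$, Kashiwara \cite{Ka94} defined a $U_q(\g)$-module $V(\la)$ generated by an extremal vector of weight $\la$. In these five types it is irreducible, but tensor products of such modules need not be semisimple.

For nonnegative levels, the tensor products of the corresponding crystals were decomposed by Kwon \cite{Kw09,Kw11}, Lecouvey \cite{Le}, and Naito and Sagaki \cite{NS}. These decompositions can miss composition factors of the modules. Kwon and Lee \cite{KL} found the socle filtration of $V(\la)\ot V(\la')$ in type $A_{+\infty}$, where every weight has level zero. We solve this problem in all five types, for all levels and any number of factors.

\subsection{Socle filtration of tensor products}
In the coordinates of Section \ref{sec:weights}, a weight $\la=(\la_j)$ of level $\ell$ has $|\la_j|=|\ell|$ for almost all $j$. Define its \emph{degree} by
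\[
\deg\la=\sum_j\max\{|\la_j|-|\ell|,\,0\}.
\]
For a module $Y$, let $F^kY$ be the submodule generated by the weight spaces of degree at least $k$. Let $V_n(\la)\subset V(\la)$ be the finite-dimensional irreducible module generated by the extremal vector over the $n$-th finite rank subalgebra.

\begin{thm}\label{thm:A}
Let $M=V(\la^{(1)})\ot\cdots\ot V(\la^{(r)})$ with $\la^{(a)}\in P$, and put $D=\sum_a\deg\la^{(a)}$.
\begin{enumerate}
\item Suppose that the levels of the $\la^{(a)}$ are all $\ge0$ or all $\le0$. Put $h=2$ if they are all zero, and $h=1$ otherwise. Then for $d\ge0$,
\[
\soc^{d+1}M=F^{D-dh}M,\qquad
\frac{\soc^{d+1}M}{\soc^{d}M}\cong\bigoplus_{\substack{\nu\in P/W\\ \deg\nu=D-dh}}V(\nu)^{\oplus c_\nu}.
\]
Here $c_\nu$ is the multiplicity of $V_n(\nu)$ in $\bigotimes_aV_n(\la^{(a)})$, which is constant for large $n$.
\item If two of the levels have opposite signs, then $\soc M=0$.
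\end{enumerate}
\end{thm}

Theorem \ref{thm:mult} expresses $c_\nu$ through Littlewood--Richardson coefficients and characters of highest weight modules. The case $A_{+\infty}$ with $r=2$ is the theorem of \cite[\S8.5]{KL}. At nonzero level the degree drops by one from each layer to the next, rather than by two, and $M$ may have infinite length.

\subsection{Saturated crystal lattices}
Kwon and Lee introduced saturated crystal valuations (see Definition \ref{df:sat}). They constructed them on $Y/\soc^dY$ for $Y$ the tensor product of a highest and a lowest weight module of type $A_{+\infty}$, and expected them to exist for any two extremal factors \cite[\S8.5]{KL}. We prove more.

\begin{thm}\label{thm:B}
Let $Y$ be any subquotient of a module $M$ as in Theorem \ref{thm:A}(1). Fix a decomposition $\soc Y=\bigoplus_tV(\nu_t)$. Then the crystal lattice $\bigoplus_t\cL(\nu_t)$ extends to a saturated crystal lattice of $Y$. Thus $Y$ has a crystal base with the same crystal as its socle.

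If the $\nu_t$ have a common degree, as is the case for $Y=M/\soc^dM$, then this extension is unique, and it contains every crystal valuation extending $\bigoplus_t\cL(\nu_t)$.
\end{thm}

The extension is free over the local ring at $q=0$, which is not required of a crystal valuation. We obtain it from an explicit $q$-adic series \eqref{eq:series}.

\subsection{The classical case and the method}
At $q=1$, the socle filtrations of mixed tensor powers were found by Penkov and Styrkas \cite{PS}; see also \cite{DPS}. This is the case of level zero. Sam and Snowden \cite{SS} treated tensor powers multiplied by one spinor module. For $\mathfrak{gl}_\infty$ at $q=1$, Serganova \cite{Se} described a Fock module tensored with a dual Fock module. Penkov and Zadunaisky \cite{PZ} recently computed socle filtrations of products of two $\mathfrak{gl}_\infty$-modules, one of which is weight multiplicity-free. Their other factor may be more general than ours.

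We first prove Theorem \ref{thm:A} at $q=1$. As in \cite{PS,SS}, the socle is realized as a common kernel of contraction maps; a Casimir estimate does this for all types and nonnegative levels at once. We then restate the result as the injectivity of certain maps between finite-dimensional spaces, a property that passes from $q=1$ to generic $q$. Transition maps between finite ranks are also central in \cite{KL,PZ}. Our proof uses neither Fock spaces nor $R$-matrices.

\subsection{The organization}
Section \ref{sec:prelim} fixes notation, and Section \ref{sec:deg} studies the filtration $F^k$. Section \ref{sec:classical} treats $q=1$. Theorem \ref{thm:A} is proved in Section \ref{sec:socle}, the multiplicity formula in Section \ref{sec:mult}, and Theorem \ref{thm:B} in Section \ref{sec:sat}.

\section{Preliminary}\label{sec:prelim}

\subsection{Weights and levels}\label{sec:weights}
Let $J=\Z$ in type $A_\infty$, and $J=\Z_{>0}$ otherwise. Weights are formal sums $\la=\sum_{j\in J}\la_j\e_j$. For finitely supported $\xi$, put $(\xi,\la)=\sum\xi_j\la_j$ and $\|\xi\|=\sum|\xi_j|$. The simple roots $\alpha_i$ $(i\in I)$ are $\e_i-\e_{i+1}$ for $i\in J$, together with $\alpha_0=-\e_1$, $-2\e_1$, $-\e_1-\e_2$ in types $B_\infty$, $C_\infty$, $D_\infty$ respectively. Let $\Phi$ be the root system and $W$ the Weyl group.

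We write $\g=\bigcup_{n\ge4}\g_n$ over $\Q$, where $\g_n$ uses the coordinates in $J_n$ and has Weyl vector $\rho_n$:
\[
\begin{array}{c|ccccc}
 &A_{+\infty}&A_\infty&B_\infty&C_\infty&D_\infty\\ \hline
J_n&[1,2n]&[1-n,n]&[1,n]&[1,n]&[1,n]\\
\g_n&\mathfrak{gl}_{2n}&\mathfrak{gl}_{2n}&\mathfrak{so}_{2n+1}&\mathfrak{sp}_{2n}&\mathfrak{so}_{2n}\\
(\rho_n)_j&n+\frac12-j&\frac12-j&\frac12-j&-j&1-j
\end{array}
\]
The symbols $\Phi_n$, $I_n$, $W_n$ refer to $\g_n$. Let $\varpi$ have coordinates $1$ for $j\le0$ and $-1$ for $j>0$. Then $P$ consists of the weights $\ell\varpi+\xi$ with $\xi\in\bigoplus_j\Z\e_j$. The \emph{level} $\ell$ is $0$ in type $A_{+\infty}$, lies in $\Z$ in type $C_\infty$, and lies in $\frac12\Z$ otherwise. Let $P_n$ be the subgroup where $\xi$ is supported in $J_n$.

The degree is $W$-invariant, and convex on each level. It is subadditive on weights of nonnegative level, and $|\deg(\la+\xi)-\deg\la|\le\|\xi\|$ for $\xi$ of level zero. We also have
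\begin{equation}\label{eq:orbit}
W\nu\cap P_n=W_n\nu\qquad(\nu\in P_n,\ n>\deg\nu).
\end{equation}
To see this, compare the multisets of coordinates in $J_n$, up to sign outside type $A$. In type $D_\infty$, either one of these coordinates vanishes, or no coordinate of $\nu$ vanishes and the parity of the number of positive coordinates is preserved.

Let $P^\circ$ be the set of dominant weights of degree zero. It is $\{0\}$ in type $A_{+\infty}$, and consists of all dominant weights otherwise. For $\La\in P^\circ$ of level $\ell$, the coordinates of $\La-\ell\varpi$ form one or two partitions, up to sign and order. Hence
\begin{equation}\label{eq:finite}
\{\La\in P^\circ\text{ of level }\ell:\ \|\La-\ell\varpi\|\le c\}\ \text{ is finite for each }c.
\end{equation}
For $\la$ of level $\ell$, obtain $\la^\circ$ by moving each coordinate to the nearest point of $[-|\ell|,|\ell|]$. If $\ell\ge0$, then $\la^\circ$ is $W$-conjugate to a unique element of $P^\circ$. The splitting of $\la$ into $\la^\circ$ and a weight of level zero goes back to \cite{Kw11,NS}.

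\subsection{Extremal weight modules}
Let $U=U_q(\g)$ be generated over $\Q(q)$ by $e_i,f_i,t_i^{\pm1}$, with
\[
\Delta(e_i)=1\ot e_i+e_i\ot t_i^{-1},\qquad \Delta(f_i)=f_i\ot1+t_i\ot f_i,\qquad \Delta(t_i)=t_i\ot t_i.
\]
Let $U_n$ be generated by all $t_i^{\pm1}$ and by $e_i,f_i$ for $i\in I_n$. Modules over $U$, $U_n$, $\g$ or $\g_n$ are always $P$-graded, integrable, and of a single level. In finite rank they are direct sums of finite-dimensional irreducibles. We put $\soc^0Y=0$ and $\soc^{d+1}Y/\soc^dY=\soc(Y/\soc^dY)$.

Let $V_n(\la)$ be the irreducible $U_n$-module with highest weight in $W_n\la$, and let $u_\la$ span its $\la$-weight space. A vector $x$ of weight $\la$ is \emph{$n$-extremal} if $U_nx\cong V_n(\la)$. This implies that it is $m$-extremal for $m\le n$. It is \emph{extremal} if it is $n$-extremal for all $n$. The extremal weight module is $V(\la)=\bigcup_nV_n(\la)$, where the inclusions preserve $u_\la$; see \cite[\S8]{Ka94} and \cite[\S3]{NS}. It is irreducible, and $V(\la)\cong V(\nu)$ if and only if $\nu\in W\la$.

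A sum of simple roots is supported in $J_n$ only if each summand is. Therefore
\begin{equation}\label{eq:window}
\bigotimes_aV_n(\La^{(a)})=\bigoplus_{\xi\in P_n}\Big(\bigotimes_aV(\La^{(a)})\Big)_\xi\qquad(\La^{(a)}\in P^\circ\cap P_n).
\end{equation}

All of this also applies to $\g$, whose modules we mark with a bar. The modules $V_n(\la)$ and $\ov V_n(\la)$ have the same character. If $E_\beta\in\g$ denotes a root vector, then for $x\ne0$ of weight $\la$,
\begin{equation}\label{eq:ext}
x\text{ is $n$-extremal}\iff E_\beta x=0\text{ for all }\beta\in\Phi_n\text{ with }(\beta,\la)\ge0.
\end{equation}

The involution $e_i\leftrightarrow f_i$, $t_i\mapsto t_i^{-1}$ turns $V(\la)$ into $V(-\la)$, reverses tensor products, and exchanges the Kashiwara operators. So results for nonpositive levels follow from those for nonnegative levels.

\subsection{Crystal bases}\label{sec:crystal}
Let $A_0=\Q[q]_{(q)}$. Let $(\cL_n(\la),\cB_n(\la))$ be the lower crystal base of $V_n(\la)$ generated from $u_\la$ by the Kashiwara operators $\tilde e_i,\tilde f_i$. The global basis element $G(b)$ is the unique lift of $b$ to $\cL_n(\la)$ which is bar-invariant and lies in the integral form \cite{Ka91}. Here the bar involution fixes $u_\la$, and the integral form is generated by $u_\la$. By uniqueness, these data are compatible as $n$ grows. Their unions are $\cL(\la)$, $\cB(\la)$ and a basis $\{G(b)\}$ of $V(\la)$.

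Likewise, the contravariant symmetric forms with $\langle u_\la,u_\la\rangle=1$ and $\langle f_ix,y\rangle=\langle x,q_i^{-1}t_ie_iy\rangle$ define a form on $V(\la)$. We use two results of Kashiwara \cite[Proposition 5.1.1 and Theorem 7]{Ka91}:
\begin{equation}\label{eq:global}
\langle G(b),G(b')\rangle\in\delta_{bb'}+qA_0,\qquad
f_iV_n(\la)=\bigoplus_{b\in\cB_n(\la),\ \tilde e_ib\ne0}\Q(q)G(b)\quad(i\in I_n).
\end{equation}

\section{The degree filtration}\label{sec:deg}
The results of this section hold both for $U$ and for $\g$.

\subsection{A branching lemma}

\begin{lem}\label{lem:branch}
Let $N\ge n$, and suppose that $V_n(\nu)$ occurs in $V_N(\la)$. Then $\deg\la\ge\deg\nu$. If equality holds and $\nu\in P_n$, then $\la\in W_N\nu$.
\end{lem}

\begin{proof}
By convexity, all weights of $V_N(\la)$ have degree at most $\deg\la$. This gives the inequality. For the second assertion we may take $q=1$, since branching multiplicities depend only on characters. By \eqref{eq:ext}, it suffices to show that
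\[
\deg(\nu+\beta)>\deg\nu\qquad\text{for }\beta\in\Phi\setminus\Phi_n\text{ with }(\beta,\nu)\ge0,
\]
for then an $n$-extremal vector of weight $\nu$ in $\ov V_N(\la)$ is $N$-extremal.

Let $\ell$ be the absolute value of the level. For $u\in\ell+\Z$, replacing $u$ by $u+1$ changes $\max\{|u|-\ell,0\}$ by $1$ if $u\ge\ell$, and by $0$ if $-\ell\le u<\ell$. Suppose that $\beta=a\e_j+b\e_m$, with $a,b=\pm1$, $j\notin J_n$ and $m\ne j$. Then $a\nu_j=\pm\ell$ and $a\nu_j+b\nu_m\ge0$. So one of $a\nu_j,b\nu_m$ is at least $\ell$ and the other is at least $-\ell$, and the degree increases. If $\beta=a\e_j$ or $2a\e_j$, then $a\nu_j=\ell$, with the same conclusion.
\end{proof}

\subsection{Semisimple subquotients}
For a module $Y$, put $\gr^kY=F^kY/F^{k+1}Y$. Let $\pi_n^k$ be the $U_n$-linear projection of $Y$ onto the sum of its isotypic components of type $V_n(\nu)$ with $\deg\nu=k$. It commutes with all $U_n$-homomorphisms. By Lemma \ref{lem:branch},
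\begin{equation}\label{eq:triang}
\pi_N^j\pi_n^k=0\qquad(j<k,\ N\ge n).
\end{equation}

\begin{prop}\label{prop:filt}
Let $Y$ be a module.
\begin{enumerate}
\item If for some $n$ we have $\pi_n^jx=0$ for all $j<k$, then $x\in F^kY$. Conversely, if $x\in F^kY$, this holds for all large $n$. In particular $F^kY'=Y'\cap F^kY$ for a submodule $Y'$.
\item If $F^{k+1}Y=0$, every $n$-extremal vector whose weight lies in $P_n$ and has degree $k$ is extremal.
\item $\gr^kY$ is a direct sum of modules $V(\nu)$ with $\deg\nu=k$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The first assertion is clear. Let $y$ have weight $\xi$ with $\deg\xi\ge k$. Every constituent of $U_ny$ has the weight $\xi$, so has degree at least $k$. An element of $F^kY$ lies in a finite sum of such $U_ny$ for all large $n$.

(2) Let $x$ be such a vector, of weight $\nu$, and let $N\ge n$. Every constituent of $U_Nx$ contains $V_n(\nu)$, so is $V_N(\nu)$ by Lemma \ref{lem:branch}. Since $\dim V_N(\nu)_\nu=1$, we get $U_Nx\cong V_N(\nu)$.

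(3) We may assume $F^{k+1}Y=0$. Let $y$ have weight $\xi\in P_n$ of degree $k$. The constituents of $U_ny$ have degree $k$ and weights in $P_n$. By (2), $Uy$ is a sum of extremal weight modules of degree $k$.
\end{proof}

\subsection{Multiplicity spaces}
For $M$ as in Theorem \ref{thm:A}, put $M_n=\bigotimes_aV_n(\la^{(a)})$. Let $H_n(\nu)$ be the $\nu$-weight space of the $V_n(\nu)$-isotypic component of $M_n$, so that $\dim H_n(\nu)=[M_n:V_n(\nu)]$. We always take $n$ so large that $\nu$ and the $\la^{(a)}$ lie in $P_n$. For $k=\deg\nu$, Lemma \ref{lem:branch} gives maps
\begin{equation}\label{eq:trans}
\pi_N^k:H_n(\nu)\longrightarrow H_N(\nu)\qquad(N\ge n).
\end{equation}

\begin{lem}\label{lem:mult}
Suppose that \eqref{eq:trans} is bijective for all $N\ge n$. Then $H_n(\nu)$ injects into $\gr^kM$, and $[\gr^kM:V(\nu)]=\dim H_n(\nu)$.
\end{lem}

\begin{proof}
Injectivity follows from Proposition \ref{prop:filt}(1), and the nonzero images are extremal by Proposition \ref{prop:filt}(2). Conversely, an extremal vector of weight $\nu$ in $\gr^kM$ lifts to some $M_N$. Taking an isotypic component, it lifts to $H_N(\nu)=\pi_N^kH_n(\nu)$. Finally, $\pi_N^kx\equiv x$ modulo $F^{k+1}M$ for $x\in H_n(\nu)$, by \eqref{eq:triang}.
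\end{proof}

\section{Tensor products at $q=1$}\label{sec:classical}

\subsection{Standard modules}
Let $\Sigma=\{+,-\}$ in the two types $A$, and $\Sigma=\{-\}$ otherwise. For $\tau\in\Sigma$, let $V^\tau=\ov V(\tau\e_1)$ be the natural or conatural module, and put $\bV=\bigoplus_\tau V^\tau$. Put $\tau^*=-\tau$ in type $A$ and $\tau^*=\tau$ otherwise. There is an invariant contraction $V^\tau\ot V^{\tau^*}\to\Q$. A \emph{standard module of width $D$} is a module
\begin{equation}\label{eq:std}
T=V^{\tau_1}\ot\cdots\ot V^{\tau_D}\ot\ov V(\La)\qquad(\La\in P^\circ).
\end{equation}
Its weights have degree at most $D$. On any tensor product of extremal weight modules, a subscript $n$ is applied to each factor.

\begin{lem}\label{lem:embed}
For $\la\in P$ of degree $D$, there is an embedding $\ov V(\la)\subset\bV^{\ot D}\ot\ov V(\la^\circ)$. It maps $\ov V_n(\la)$ into $\bV_n^{\ot D}\ot\ov V_n(\la^\circ)$ whenever $\la\in P_n$.
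\end{lem}

\begin{proof}
Let $\ell$ be the level of $\la$. Write $\la=\la^\circ+\sum_{t\ge1}\omega_t$, where $\omega_t=\sum_{|\la_j|\ge|\ell|+t}\sgn(\la_j)\e_j$. Put $p=\|\omega_t\|=(\omega_t,\omega_t)$, and take a nonzero vector $w_t$ of weight $\omega_t$ in $\bigwedge^p\bV\subset\bV^{\ot p}$. All weights $\xi$ of $\bigwedge^p\bV$ satisfy $(\xi,\xi)\le p$, so $w_t$ is extremal by \eqref{eq:ext}.

Each of $\la^\circ$ and $\omega_t$ arises by applying an odd nondecreasing function to the coordinates of $\la$. So for a root $\beta$, the inequality $(\beta,\la)\ge0$ implies $(\beta,\la^\circ)\ge0$ and $(\beta,\omega_t)\ge0$. By \eqref{eq:ext}, the vector $(\bigotimes_tw_t)\ot u_{\la^\circ}$ is extremal of weight $\la$.
\end{proof}

Suppose that the levels of the $\la^{(a)}$ are nonnegative. Replacing them by conjugates does not change $\ov M_n$ for large $n$. So we may assume $\La^{(a)}:=(\la^{(a)})^\circ\in P^\circ$, and then
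\begin{equation}\label{eq:R}
\ov M\subset R:=\bV^{\ot D}\ot\bigotimes_a\ov V(\La^{(a)}),\qquad \ov M_n\subset R_n.
\end{equation}
All weights of $\bigotimes_a\ov V(\La^{(a)})$ have degree zero. By Proposition \ref{prop:filt}(3), $R$ is a direct sum of standard modules of width $D$.

\subsection{Stability}

\begin{lem}\label{lem:stable}
Suppose that the levels of the $\la^{(a)}$ are nonnegative, and let $\nu\in P$.
\begin{enumerate}
\item For fixed $m$, the space of vectors in $(\ov M_N)_\nu$ killed by all $e_i$ with $i\in I_N\setminus I_m$ has dimension bounded independently of $N$.
\item For large $n$, the map $\ov H_n(\nu)\to\ov H_N(\nu)$ in \eqref{eq:trans} is bijective for all $N\ge n$.
\end{enumerate}
\end{lem}

\begin{proof}
Enlarge $m$ so that $\nu,\la^{(a)}\in P_m$, and let $N\ge n\ge m+D$. Let $\mathfrak k$ be generated by the $e_i,f_i$ with $\alpha_i$ supported in $J_N\setminus J_m$. It is a product of at most two special linear Lie algebras, and its roots are orthogonal to $\nu$. We claim that
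\begin{equation}\label{eq:coinv}
(R_N)_\nu=(R_n)_\nu+(\mathfrak kR_N)_\nu.
\end{equation}
Consider $v\ot y$ of weight $\nu$, where $v$ is a product of $D$ weight vectors of $\bV_N$. These involve at most $D$ coordinates, which an element $w$ of the Weyl group of $\mathfrak k$ moves into $J_n$. Lift $w$ to a product $\dot w$ of exponentials of root vectors of $\mathfrak k$. It acts trivially on $R_N/\mathfrak kR_N$. Now $\dot wv\in\bV_n^{\ot D}$, and $\dot wy$ has weight in $P_n$ because $w\nu=\nu$. So $\dot w(v\ot y)\in R_n$ by \eqref{eq:window}, which proves the claim.

The vectors in (1) are $\mathfrak k$-invariant, so they inject into $R_N/\mathfrak kR_N$. Thus \eqref{eq:coinv} with $n=m+D$ proves (1).

For (2), define $H^R_n(\nu)$ using $R_n$ in place of $M_n$. Let $p$ be the projection of $R_N$ onto its $\ov V_N(\nu)$-isotypic component. It maps $(R_N)_\nu$ onto $H_N^R(\nu)$, which consists of $\mathfrak k$-invariants by \eqref{eq:ext}. So $p$ kills $(\mathfrak kR_N)_\nu$, and $p((R_n)_\nu)=H^R_N(\nu)$. The nonzero vectors of $H^R_N(\nu)$ are $n$-extremal and $p$ is $\g_n$-linear, whence $p(H^R_n(\nu))=H^R_N(\nu)$. On $H^R_n(\nu)$ we have $p=\pi_N^{\deg\nu}$ by Lemma \ref{lem:branch}.

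The maps \eqref{eq:trans} for $R$ are therefore surjective, hence bijective for large $n$. Their restrictions to $\ov H_n(\nu)$ are then injections between spaces of bounded dimension, so they too are eventually bijective.
\end{proof}

\subsection{Socles of standard modules}
Let $x$ lie in a tensor product, and suppose that only weights in $P_n$ occur in its factors. Write $E_\beta^{(a)}$ for $E_\beta$ acting on the $a$-th factor. For $\beta\notin\Phi_n$, the $a$-th factor of $E_\beta^{(a)}x$ is the only one with weights outside $P_n$. Hence
\begin{equation}\label{eq:indep}
E_\beta x=0\ \Longrightarrow\ E_\beta^{(a)}x=0\text{ for every }a\qquad(\beta\in\Phi\setminus\Phi_n).
\end{equation}

\begin{prop}\label{prop:std}
Let $T$ be as in \eqref{eq:std}, of level $\ell$. Put $h=2$ if $\ell=0$, and $h=1$ if $\ell>0$.
\begin{enumerate}
\item $\soc T=F^DT$.
\item $T/F^DT$ embeds into a direct sum of standard modules of level $\ell$ and width $D-h$. It is zero if $D<h$.
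\end{enumerate}
\end{prop}

\begin{proof}
(1) By Proposition \ref{prop:filt}, $F^DT$ is semisimple and every simple submodule of $T$ is an extremal weight module. So we must show that the weight $\nu$ of an extremal vector $x$ has degree $D$. Choose $n$ with $x\in T_n$ and $\La\in P_n$. Expand $x$ in the weight bases of the $V^{\tau_a}$, and take a nonzero term $v_{\xi_1}\ot\cdots\ot v_{\xi_D}\ot y$. Let $\eta$ be the weight of $y$.

Fix $a$. There is a weight $\xi'=\pm\e_j$ of $V^{\tau_a}$ with $j\notin J_n$ and $(\xi',\ell\varpi)=\ell$. Then $\beta=\xi'-\xi_a$ lies in $\Phi\setminus\Phi_n$, and $E_\beta^{(a)}x\ne0$. By \eqref{eq:indep} and \eqref{eq:ext}, $(\beta,\nu)<0$, that is, $(\xi_a,\nu)>\ell$. It follows that $E_{-\beta}x=0$, and so $E_{-\beta}y=0$ by \eqref{eq:indep}. Hence $(-\beta,\eta)\ge0$, that is, $(\xi_a,\eta)\ge\ell$.

The first inequality shows that no $\xi_a$ is zero and no two are opposite. The second then shows that $\nu=\eta+\sum_a\xi_a$ has degree $D$.

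(2) If $\ell=0$, then $\La=0$, and we let $K$ be the common kernel of the contractions $c_{ab}$ of factors $a<b$ with $\tau_a=\tau_b^*$. If $\ell>0$, let $K$ be the common kernel of the natural maps
\[
T\longrightarrow\Big(\bigotimes_{b\ne a}V^{\tau_b}\Big)\ot\gr^0\big(V^{\tau_a}\ot\ov V(\La)\big)\qquad(1\le a\le D).
\]
In both cases the targets are direct sums of standard modules of width $D-h$, so $F^DT\subset K$. It remains to show that each $x\in K$ lies in $F^DT$.

\emph{Step 1.} Let $\Omega_N\in\g_N\ot\g_N$ be the Casimir tensor for which the $\e_j$ are orthonormal. Let $\Omega_N^{ab}$ be its action on factors $a$ and $b$ of $T_N$, where $0$ labels the factor $\ov V_N(\La)$. We claim that, for large $N$,
\begin{equation}\label{eq:step1}
\Omega_N^{a0}x=\ell x\quad(1\le a\le D),\qquad c_{ab}x=0\quad(\tau_a=\tau_b^*).
\end{equation}
This is clear if $\ell=0$, so let $\ell>0$. A constituent of $V^{\tau}_N\ot\ov V_N(\La)$ has highest weight $\La+\xi$ with $\xi\in\wt V_N^\tau$. If its degree is one, dominance forces $\xi$ to be the highest weight of $V_N^\tau$. On this constituent $\Omega_N$ acts by $(\xi,\La)=\ell$. Proposition \ref{prop:filt}(1) now gives the first equality. Since $c_{ab}$ is invariant, $0=c_{ab}(\Omega_N^{a0}+\Omega_N^{b0})x=2\ell\,c_{ab}x$, which gives the second.

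On tensors in $V_N^\tau\ot V_N^{\tau'}$ killed by the contraction (when there is one), $\Omega_N$ acts as the flip if $\tau=\tau'$, and as zero otherwise. Put $X_N=\sum_{0\le a<b\le D}\Omega_N^{ab}$. By \eqref{eq:step1},
\[
X_Nx=(D\ell+Z)x,
\]
where $Z$ is a fixed sum of transpositions of factors. The operator $Z$ commutes with $\g$ and has finitely many eigenvalues. So $X_N$ acts on the nonzero $\g_N$-isotypic components of $x$ by scalars from a finite set independent of $N$.

\emph{Step 2.} A constituent of $T_N$ has highest weight $\la=\La+\xi$ with $\|\xi\|\le D$. The Casimir eigenvalue on $V_N^\tau$ is $2N+O(1)$. So $X_N$ acts on this constituent by
\[
\tfrac12(\xi,\xi+2\La)+(\xi,\rho_N)-DN+O(1)=(\xi,\rho_N)-DN+O(1),
\]
where the error terms are bounded in terms of $D$ and $\La$.

We have $(\xi,\rho_N)\le N\deg\la+O(1)$. For $\ell=0$ this follows from $|(\rho_N)_j|\le N$. For $\ell>0$, fix $m$ with $\La\in P_m$. The coordinates in $J_m$ contribute $O(1)$. For $j\notin J_m$, the number $(\rho_N)_j$ has the sign of $\La_j=\pm\ell$, so $\xi_j(\rho_N)_j\le N\max\{|\la_j|-\ell,0\}$.

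Thus the eigenvalue of $X_N$ is at most $-N+O(1)$ when $\deg\la<D$. By Step 1, $x=\pi_N^Dx\in F^DT$ for large $N$.
\end{proof}

\begin{cor}\label{cor:classical}
If the levels of the $\la^{(a)}$ are nonnegative, then $\soc^{d+1}\ov M=F^{D-dh}\ov M$ for $d\ge0$, and $\gr^k\ov M=0$ unless $k\in D-h\Z_{\ge0}$.
\end{cor}

\begin{proof}
Both $\soc$ and $F^k$ commute with direct sums and with restriction to submodules. Start from \eqref{eq:R} and apply Proposition \ref{prop:std} repeatedly.
\end{proof}

\subsection{Levels of opposite signs}

\begin{prop}\label{prop:opp}
If two of the levels have opposite signs, then $\ov M$ has no extremal vector, and $\bigcap_kF^k\ov M=0$.
\end{prop}

\begin{proof}
Let $x\in\ov M_n$ be nonzero of weight $\nu$. Choose a root $\beta$ supported outside $J_n$ with $(\beta,\varpi)\ne0$ and $(\beta,\nu)\ge0$. For some $a$, all weights of $\ov V_n(\la^{(a)})$ pair negatively with $\beta$, so $E_\beta$ is injective on this space. Then $E_\beta x\ne0$ by \eqref{eq:indep}, and $x$ is not extremal.

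By Lemma \ref{lem:embed} and Proposition \ref{prop:filt}(3), $\ov M$ embeds into a direct sum of modules $\bV^{\ot D}\ot Y$, where $Y=\ov V(\La)\ot\ov V(-\La')$ and $\La,\La'\in P^\circ$. The weights of $\bV^{\ot D}\ot(Y/F^kY)$ have degree less than $k+D$. So $F^{k+D}(\bV^{\ot D}\ot Y)\subset\bV^{\ot D}\ot F^kY$, and it suffices to prove $\bigcap_kF^kY=0$.

The map $Y\to\operatorname{Hom}_\Q(\g,Y/F^kY)$ sending $y$ to $g\mapsto(g\ot1)y$ is $\g$-linear. It kills the weight spaces of degree at least $k+2$, because roots satisfy $\|\beta\|\le2$. Hence $(\g\ot1)F^{k+2}Y\subset F^kY$. So $\bigcap_kF^kY$ is a submodule of the simple $(\g\oplus\g)$-module $Y$, and we need only show that it is proper.

By \cite{PRV}, $Y_n$ is generated by $u_\La\ot u_{-\La'}$ and has $\ov V_n(\La-\La')$ as a constituent. The resulting maps $u_\La\ot u_{-\La'}\mapsto u_{\La-\La'}$ are compatible as $n$ grows. They give a surjection $Y\to\ov V(\La-\La')$, so $F^kY\ne Y$ for $k>\deg(\La-\La')$.
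\end{proof}

\section{Socle filtration of tensor products}\label{sec:socle}

\subsection{Specialization}

\begin{lem}\label{lem:spec}
Let $X$ be $M_n$ or $H_n(\nu)$. Let $\mathcal F$ be a set of noncommutative polynomials over $\Z$ in the projections $\pi_N^k$. If the common kernel of $\mathcal F$ on $\ov X$ is zero, then so is its common kernel on $X$.
\end{lem}

\begin{proof}
Since $\dim\ov X<\infty$, we may assume that $\mathcal F$ is finite. Choose $N$ larger than $n$ and all ranks occurring in $\mathcal F$. Put $A_1=\Q[q]_{(q-1)}$. The $A_1$-span of the vectors obtained from $u_\la$ by the $e_i,f_i$ $(i\in I_N)$ is a lattice in $V_N(\la)$, whose reduction at $q=1$ is $\ov V_N(\la)$ \cite[Chapter 3]{HK}. Tensoring gives a lattice $L\subset M_N$ with reduction $\ov M_N$.

Let $m\le N$, and let $C$ be a $U_m$-isotypic component of $M_N$. The reduction of $L\cap C$ is a $\g_m$-submodule of $\ov M_N$ with the character of $C$. So it is the corresponding isotypic component. By Nakayama's lemma, $L=\bigoplus_C(L\cap C)$. Thus isotypic projections preserve $L$ and reduce to the classical ones.

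The reduction of $L\cap M_n$ contains $\ov M_n$, and equals it by dimension. It follows that $L\cap X$ reduces to $\ov X$. A nonzero vector of $X$ killed by $\mathcal F$ could be rescaled to have nonzero reduction, which is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
For (1), we may assume that the levels are nonnegative.

\emph{Step 1.} By Lemmas \ref{lem:stable}(2) and \ref{lem:spec}, the maps \eqref{eq:trans} are injective for large $n$. They are bijective since $\dim H_N(\nu)=\dim\ov H_N(\nu)$. By Lemma \ref{lem:mult}, $\gr^kM$ and $\gr^k\ov M$ have the same multiplicities, namely the $c_\nu$ with $\deg\nu=k$. In particular $\gr^kM=0$ unless $k\in D-h\Z_{\ge0}$. For such $k\ge0$, it remains to prove $\soc(M/F^{k+1}M)=\gr^kM$. By Proposition \ref{prop:filt}, this means that $M/F^{k+1}M$ has no extremal vector of weight $\nu$ with $\deg\nu<k$.

\emph{Step 2.} Suppose that it has one. For any large $n$, it lifts to a nonzero $x\in H_n(\nu)$. Then $\pi_N^kx\in F^{k+1}M$ for all $N\ge n$. By Proposition \ref{prop:filt}(1), for each $N$ we can choose $N'\ge N$ with $\pi_{N'}^k\pi_N^kx=0$. Lemma \ref{lem:spec} now gives a nonzero $y\in\ov H_n(\nu)$ with $\pi_{N'}^k\pi_N^ky=0$ for all $N\ge n$. By \eqref{eq:triang},
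\begin{equation}\label{eq:split}
\pi_N^ky\in F^{k+1}\ov M\qquad(N\ge n).
\end{equation}

\emph{Step 3.} The image $y'$ of $y$ in $\ov M/F^{k+1}\ov M$ is nonzero by Lemma \ref{lem:mult}. By Corollary \ref{cor:classical}, the submodule it generates contains a nonzero $z\in\gr^k\ov M$. For large $N$, we have $z\in U(\g_N)y'$ and $\pi_N^kz=z$. But \eqref{eq:split} shows that $\pi_N^k$ kills $U(\g_N)y'$. This contradiction proves (1).

\emph{Step 4.} Suppose now that two levels have opposite signs. Given $n$, Proposition \ref{prop:opp} provides $k$ with $\ov M_n\cap F^k\ov M=0$. For each $N$, the operators $\pi_N^j$ $(j<k)$ then have zero common kernel on $\ov M_n$, and hence on $M_n$. Thus $M_n\cap F^kM=0$, and $\bigcap_kF^kM=0$.

A simple submodule of $M$ therefore embeds in some $\gr^kM$, so it contains an extremal vector $x\in H_n(\nu)$. This vector is killed by $1-\pi_N^{\deg\nu}$ for all $N\ge n$. By Lemma \ref{lem:spec}, so is some nonzero $y\in\ov H_n(\nu)$. Then $y\in\ov H_N(\nu)$ for all $N\ge n$, so $y$ is extremal. This contradicts Proposition \ref{prop:opp}, and proves (2). \qed

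\section{Multiplicities}\label{sec:mult}

\subsection{A product on symmetric functions}
A \emph{shape} is a tuple $\mu=(\mu^\tau)_{\tau\in\Sigma}$ of partitions. Let $|\mu|$ be its total size, and put $(\mu^*)^\tau=\mu^{\tau^*}$. For $\La\in P^\circ$ and large $n$, let
\[
\nu_n(\mu,\La)=\La+\sum_{i\ge1}\mu_i^+\e_{\min J_n-1+i}-\sum_{i\ge1}\mu_i^-\e_{\max J_n+1-i},
\]
omitting the first sum outside type $A$. Its $W$-orbit does not depend on $n$, and its degree is $|\mu|$. Sorting coordinates shows that each orbit of nonnegative level arises from exactly one pair $(\mu,\La)$. Write $V(\mu,\La)$ for the corresponding module.

Let $\mathsf S$ be the ring of symmetric functions over $\Q$ in alphabets $x^\tau$ $(\tau\in\Sigma)$, and $\widehat{\mathsf S}$ its completion by degree. We follow \cite[Chapter I]{Mac}: $s_\mu$ are the products of Schur functions, $p_k^\tau$ are the power sums, and $g^\perp$ is adjoint to multiplication by $g$. The operator $\partial_k^\tau=(p_k^\tau)^\perp=k\,\partial/\partial p_k^\tau$ is a derivation. Let $c^\gamma_{\kappa\kappa'}$ and $c^\mu_{\sigma\kappa\zeta}$ be the Schur coefficients of $s_\kappa s_{\kappa'}$ and $s_\sigma s_\kappa s_\zeta$.

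For $\La\in P^\circ$ of level $\ell$, put
\[
\phi_\La=e^{-\ell\varpi}\ch V(\La)\in\widehat{\mathsf S},\qquad x^-=(e^{\e_j})_{j>0},\quad x^+=(e^{-\e_j})_{j\le0}.
\]
In particular $\phi_0=1$. The lowest term of $\phi_\La$ is the Schur function determined by $\La-\ell\varpi$. So at a fixed level, the coefficients of a possibly infinite sum $\sum c_\La\phi_\La$ are unique.

Define a product on $\mathsf S\ot\widehat{\mathsf S}$ by
\[
(u\ot\phi)*(u'\ot\phi')=\sum_{\sigma,\zeta,\zeta'}
(s_\sigma^\perp s_\zeta^\perp u)(s_{\sigma^*}^\perp s_{\zeta'}^\perp u')\ot(s_{\zeta'}^\perp\phi)(s_\zeta^\perp\phi').
\]
Let $\partial$ act on $\mathsf S$ and $\hat\partial$ on $\widehat{\mathsf S}$. By the Cauchy identity, $*$ is the ordinary product preceded by
\[
\exp\sum_{k,\tau}\frac1k\big(\partial_k^\tau\ot\partial_k^{\tau^*}+\partial_k^\tau\ot\hat\partial_k^\tau+\hat\partial_k^\tau\ot\partial_k^\tau\big).
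\]
The exponent is a symmetric expression in commuting derivations. So $*$ is commutative and associative, as for any Wick product.

\subsection{The formula}

\begin{thm}\label{thm:mult}
The multiplicity of $V(\gamma,\Gamma)$ in $\bigotimes_{a=1}^rV(\mu^{(a)},\La^{(a)})$ is the coefficient of $s_\gamma\ot\phi_\Gamma$ in the $*$-product of the elements $s_{\mu^{(a)}}\ot\phi_{\La^{(a)}}$, expanded at the total level. For two factors $V(\mu,\La)$ and $V(\mu',\La')$, it is the coefficient of $\phi_\Gamma$ in
\begin{equation}\label{eq:formula}
\sum_{\sigma,\kappa,\kappa',\zeta,\zeta'}
c^{\mu}_{\sigma\kappa\zeta}\,c^{\mu'}_{\sigma^*\kappa'\zeta'}\,c^{\gamma}_{\kappa\kappa'}\,
(s_{\zeta'}^\perp\phi_\La)(s_\zeta^\perp\phi_{\La'}).
\end{equation}
\end{thm}

Primes here do not denote conjugate partitions.

\begin{proof}
By Theorem \ref{thm:A}, we must compute a stable multiplicity for $\g_n$. This is the same in type $A_{+\infty}$ as in type $A_\infty$ at level zero, so we exclude $A_{+\infty}$. Then the $\rho_n$ are restrictions of one sequence $\rho$. Put $w\cdot\eta=w(\eta+\rho)-\rho$.

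For a finitely supported integer sequence $\theta$, let $s_\theta$ be the Jacobi--Trudi determinant. In one alphabet, the Murnaghan--Nakayama rule reads
\begin{equation}\label{eq:MN}
p_ks_\theta=\sum_{j\ge1}s_{\theta+k\e_j},\qquad\partial_ks_\theta=\sum_{j\ge1}s_{\theta-k\e_j}.
\end{equation}

\emph{Step 1.} Let $\eta$ have level $\ell\ge0$. Either $\eta+\rho$ is fixed by a reflection, or $\eta=w\cdot\Gamma$ with $\Gamma\in P^\circ$. Put $\phi_\eta=0$ or $\phi_\eta=\sgn(w)\phi_\Gamma$ accordingly. We claim that
\begin{equation}\label{eq:inner}
\sum_{\xi\in\wt V^\tau}\phi_{\La+k\xi}=(\partial_k^\tau+a_k)\phi_\La\qquad(\La\in P^\circ),
\end{equation}
where the constant $a_k$ depends only on $k$ and the type. The sum is finite: if $\La\in P_m$ and $j\notin J_{m+k}$, then $\La\pm k\e_j+\rho$ has two equal coordinates.

Let $W'$ be generated by the simple reflections other than the one in $\alpha_0$. Let $\Pi=\prod(1-e^{-\beta})$, over the roots with $(\beta,\varpi)>0$. The Weyl--Kac formula gives
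\[
\Pi\phi_\eta=\sum_{w\in W'\backslash W}\sgn(w)\,s_{w\cdot\eta-\ell\varpi},
\]
with finitely many terms in each degree. Here $s_\theta$ uses $(\theta_1,\theta_2,\dots)$ in $x^-$ and, in type $A_\infty$, $(-\theta_0,-\theta_{-1},\dots)$ in $x^+$. Since $W$ permutes $\wt V^\tau$, the rule \eqref{eq:MN} yields
\[
\Pi\sum_\xi\phi_{\La+k\xi}=\big(\partial_k^\tau+p_k^{\tau^*}+\dim (V^\tau)_0\big)(\Pi\phi_\La).
\]
In type $A_\infty$ we have $\log\Pi=-\sum_kp_k^+p_k^-/k$. In the other types, $\log\Pi$ is $-\sum_kp_k^2/2k$ plus terms linear in the power sums. So $\partial_k^\tau\log\Pi+p_k^{\tau^*}$ is constant, and \eqref{eq:inner} follows.

\emph{Step 2.} Let $\mathsf K_\ell$ be the span of the $s_\mu\ot\phi_\La$ with $\La$ of level $\ell$. Let $\chi_n(\eta)$ denote Weyl's character expression for $\g_n$. For each $u\in\mathsf K_\ell$ and large $n$, define $\ch_nu$ linearly by $\ch_n(s_\mu\ot\phi_\La)=\chi_n(\nu_n(\mu,\La))$. Put $\psi_{k,n}^\tau=\sum_{\xi\in\wt V_n^\tau}e^{k\xi}$. Then
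\[
\psi_{k,n}^\tau\,\chi_n(\nu)=\sum_{\xi\in\wt V_n^\tau}\chi_n(\nu+k\xi).
\]
Take $\nu=\nu_n(\mu,\La)$ with $\La\in P_m$ and $n$ large. The terms with $\xi$ supported in $J_{m+k}$ are straightened within a fixed set of coordinates. By \eqref{eq:inner}, they contribute $\ch_n(s_\mu\ot(\partial_k^\tau+a_k)\phi_\La)$.

Any other term, with $\xi=\pm\e_j$, vanishes unless $j$ is within $|\mu|+k$ of $\max J_n$ or, in type $A_\infty$, of $\min J_n$. By \eqref{eq:MN}, these terms contribute $\ch_n((p_k^\tau+\partial_k^{\tau^*})s_\mu\ot\phi_\La)$.

Now $*$-multiplication by $\mathsf p_k^\tau:=(p_k^\tau+a_k)\ot1$ is the operator $p_k^\tau+\partial_k^{\tau^*}+\hat\partial_k^\tau+a_k$. So it preserves $\mathsf K_\ell$, and
\begin{equation}\label{eq:pk}
\ch_n(\mathsf p_k^\tau*u)=\psi_{k,n}^\tau\ch_nu\qquad(u\in\mathsf K_\ell,\ n\gg0).
\end{equation}

\emph{Step 3.} Let $u_a\in\mathsf K_{\ell_a}$. We show that the coefficient of $s_\gamma\ot\phi_\Gamma$ in $u_1*\cdots*u_r$ equals that of $\chi_n(\nu_n(\gamma,\Gamma))$ in $\prod_a\ch_nu_a$ for large $n$. By induction on $|\mu|$, the space $\mathsf K_\ell$ is spanned by the products of the $1\ot\phi_\La$ with $*$-monomials in the $\mathsf p_k^\tau$. So we may assume that each $u_a$ has this form, with weight $\La^{(a)}$.

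Write $\prod_a\phi_{\La^{(a)}}=\sum_{\Theta\in P^\circ}m_\Theta\phi_\Theta$. By \eqref{eq:window} and \eqref{eq:pk},
\[
u_1*\cdots*u_r=\sum_\Theta m_\Theta\,\mathsf P*(1\ot\phi_\Theta),\qquad
\prod_a\ch_nu_a=\sum_{\Theta\in P_n}m_\Theta\,\Psi_n\,\chi_n(\Theta).
\]
Here $\mathsf P$ is a $*$-monomial, and $\Psi_n$ is the same monomial in the $\psi_{k,n}^\tau$. The latter is a linear combination of characters of summands of $\bV_n^{\ot c}$, with $c$ fixed. So $\Theta$ contributes to the required coefficient of the second sum only if $\|\Theta-\Gamma\|\le c+|\gamma|$. By \eqref{eq:finite}, this is a finite set independent of $n$. For each single $\Theta$, its contributions to the two sums agree for large $n$ by \eqref{eq:pk}. The theorem follows.
\end{proof}

\begin{ex}
(1) At level zero only $\zeta=\zeta'=\emptyset$ contributes to \eqref{eq:formula}. We recover Koike's rule in type $A$ and the Newell--Littlewood numbers in the other types; see \cite{Ko}.

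(2) In type $B_\infty$, the spinor module $V(\La_0)$ has $\phi_{\La_0}=\prod_j(1+x_j)$. So the layer $\soc^{d+1}/\soc^d$ of $V(\mu,0)\ot V(\La_0)$ is the sum of the $V(\gamma,\La_0)$ for which $\mu/\gamma$ is a vertical strip of size $d$.

(3) In type $A_\infty$, the fundamental weights satisfy $\partial_1^\pm\phi_{\La_c}=\phi_{\La_{c\pm1}}$. The layers of $V(\e_1)\ot V(-\e_1)\ot V(\La_0)$, starting from the socle, are
\[
V(((1),(1)),\La_0),\qquad V(((1),\emptyset),\La_{-1})\oplus V((\emptyset,(1)),\La_1),\qquad V(\La_0)^{\oplus2}.
\]
\end{ex}

\section{Saturated crystal lattices}\label{sec:sat}

\subsection{Crystal valuations and tame modules}

\begin{df}[{\cite[\S7]{KL}}]\label{df:sat}
A \emph{crystal valuation} on a $U$-module $Y$ is a graded $A_0$-submodule $L$ which spans $Y$, is stable under all $\tilde e_i,\tilde f_i$, and has $\bigcap_jq^jL=0$. We identify it with the function $\val_L(x)=\sup\{j:x\in q^jL\}$. It is a \emph{crystal lattice} if it is free. It is \emph{saturated} if $L^\circ/qL^\circ\to L/qL$ is bijective, where $L^\circ=L\cap\soc Y$.
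\end{df}

We call a $U$-module \emph{tame} if it has countable dimension, its weights have bounded degree, and each of its vectors is killed by almost all $e_i$. The last condition is modelled on the large annihilator condition of \cite{DPS}. The module $V(\la)$ is tame, since almost all $e_i$ kill $u_\la$ and commute with the $e_j,f_j$ for $j\in I_n$. Hence every subquotient in Theorem \ref{thm:B} is tame. By symmetry, we consider only nonnegative levels.

\begin{lem}\label{lem:finite}
\begin{enumerate}
\item For any $\nu,\xi,m$, only finitely many $b\in\cB(\nu)_\xi$ satisfy $\tilde e_ib=0$ for all $i\notin I_m$.
\item A weight vector of a tame module generates a submodule of finite length.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $Z_N$ be the space of vectors in $V_N(\nu)_\xi$ killed by the $e_i$ with $i\in I_N\setminus I_m$. Its dimension is a branching multiplicity, so it is bounded by Lemma \ref{lem:stable}(1) with $r=1$. The contravariant form makes $Z_N$ dual to the $\xi$-weight space of $V_N(\nu)/\sum_{i\in I_N\setminus I_m}f_iV_N(\nu)$. By \eqref{eq:global}, at most $\dim Z_N$ of the elements $b$ in question lie in $\cB_N(\nu)$.

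(2) Let $x$ have weight $\xi$ of level $\ell$, and suppose that $e_ix=0$ for $i\notin I_m$. If $V(\nu)^{\oplus c}$ is a subquotient of $Ux$, then for large $N$,
\[
c\le\dim\operatorname{Hom}_{U_N}(U_Nx,V_N(\nu))\le\dim Z_N.
\]
So each multiplicity is finite, and $V(\nu)$ occurs only if it has the weight $\xi$.

Write $V(\nu)=V(\mu,\La)$, where $|\mu|$ is bounded by tameness. By Lemma \ref{lem:embed}, some weight $\eta$ of $V(\La)$ satisfies $\|\eta-\xi\|\le|\mu|$. Since $\deg\eta=0$, we have $\|\eta-\ell\varpi\|=-(\eta-\ell\varpi,\varpi)$, and likewise for $\La$. As $(\alpha_i,\varpi)\ge0$ for all $i$,
\[
\|\La-\ell\varpi\|\le\|\eta-\ell\varpi\|\le\|\xi-\ell\varpi\|+|\mu|.
\]
By \eqref{eq:finite}, only finitely many $(\mu,\La)$ occur. Now apply Proposition \ref{prop:filt}(3).
\end{proof}

\subsection{The completion of the socle}
Let $\mathbb K=\Q((q))$. Let $\widehat V(\nu)_\xi$ consist of the sums $\sum_{b\in\cB(\nu)_\xi}c_bG(b)$ with $c_b\in\mathbb K$ tending to zero, and put $\widehat V(\nu)=\bigoplus_\xi\widehat V(\nu)_\xi$. Define $\widehat\cL(\nu)$ by requiring $c_b\in\Q[[q]]$. Then $\widehat\cL(\nu)/q\widehat\cL(\nu)=\cL(\nu)/q\cL(\nu)$.

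The $i$-strings of $V(\nu)$ have bounded length, and $\cL(\nu)$ is compatible with the string decomposition. So $e_i,f_i$ are continuous, and $\widehat V(\nu)$ is an integrable $U$-module. For the same reason, $\tilde e_i,\tilde f_i$ act on each weight space through fixed elements of $U$. They are therefore continuous and preserve $\widehat\cL(\nu)$.

For $S=\bigoplus_tV(\nu_t)$, define $\cL(S)$, $\widehat S$ and $\widehat\cL(S)$ by taking direct sums.

\begin{prop}\label{prop:limit}
Let $Y$ be tame with $F^{k+1}Y=0$, and write $S=F^kY=\bigoplus_tV(\nu_t)$. For each $x\in Y$, the limit
\[
\pi_\infty(x)=\lim_{n\to\infty}\pi_n^kx
\]
exists in $\widehat S$. The map $\pi_\infty:Y\to\widehat S$ is $U$-linear and restricts to the inclusion on $S$.
\end{prop}

\begin{proof}
Let $x$ have weight $\xi$. The vectors $\pi_n^kx$ lie in $S\cap Ux$, which involves only finitely many summands by Lemma \ref{lem:finite}(2). So it suffices to prove that $x_n=\mathrm{pr}(\pi_n^kx)$ converges, where $\mathrm{pr}:S\to V(\nu)$ is the projection onto one summand. Take $n>k$ with $\xi,\nu\in P_n$.

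\emph{Step 1.} The constituents of $U_nx_n$ have degree $k$ and weights in $P_n$. By Proposition \ref{prop:filt}(2), they are generated by extremal vectors of $V(\nu)$. The weights of these vectors lie in $W_n\nu$ by \eqref{eq:orbit}. Hence $x_n\in V_n(\nu)$.

For $N\ge n$ we have $\pi_N^k\pi_n^k=\pi_n^k$ on $Y$, so $x_N-x_n=\mathrm{pr}\,\pi_N^k(1-\pi_n^k)x$. This vector is killed by $\pi_n^k$. Since distinct $U_n$-isotypic components are orthogonal, it is orthogonal to $V_n(\nu)$. So there is a linear form $\varphi$ on $V(\nu)_\xi$ with
\begin{equation}\label{eq:phi}
\varphi(v)=\langle x_n,v\rangle\qquad(v\in V_n(\nu)_\xi).
\end{equation}

\emph{Step 2.} If $e_ix=0$, then $e_ix_n=0$ for large $n$, so $\varphi$ vanishes on $(f_iV(\nu))_\xi$. This holds for almost all $i$. By \eqref{eq:global} and Lemma \ref{lem:finite}(1), the column vector $\vec\varphi=(\varphi(G(b)))_{b\in\cB(\nu)_\xi}$ has finite support.

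Write the Gram matrix of $\{G(b)\}_{b\in\cB(\nu)_\xi}$ as $1-q\mathsf N$. The entries of $\mathsf N$ lie in $A_0$ by \eqref{eq:global}. Each $G(b)$ is killed by almost all $e_i$, so the same argument shows that each column of $\mathsf N$ has finite support.

\emph{Step 3.} Let $\mathsf N_n$ be the submatrix indexed by $\cB_n(\nu)_\xi$. For large $n$, \eqref{eq:phi} shows that $x_n$ has coordinate vector $(1-q\mathsf N_n)^{-1}\vec\varphi=\sum_jq^j\mathsf N_n^j\vec\varphi$. By Step 2, each $\mathsf N^j\vec\varphi$ has finite support, and it equals $\mathsf N_n^j\vec\varphi$ for large $n$. The matrices have entries in $A_0$, so the series converge uniformly in $n$. Therefore
\begin{equation}\label{eq:series}
\lim_{n\to\infty}x_n=\sum_{j\ge0}q^j\sum_b(\mathsf N^j\vec\varphi)_b\,G(b)\in\widehat V(\nu).
\end{equation}

Each element of $U$ acts continuously and commutes with $\pi_n^k$ for large $n$, so $\pi_\infty$ is $U$-linear. For $x\in S$ we have $\pi_n^kx=x$ for large $n$.
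\end{proof}

\subsection{Existence and uniqueness}
The following result contains Theorem \ref{thm:B}.

\begin{thm}
Let $Y$ be tame, and write $S=\soc Y=\bigoplus_tV(\nu_t)$.
\begin{enumerate}
\item $Y$ has a saturated crystal lattice $L$ with $L\cap S=\cL(S)$.
\item Suppose that all $\nu_t$ have degree $k$. Then $L$ is the only saturated crystal valuation extending $\cL(S)$, it contains every crystal valuation extending $\cL(S)$, and
\[
\val_L(x)=\lim_{n\to\infty}\val_{\cL(S)}(\pi_n^kx)\qquad(x\in Y).
\]
\end{enumerate}
\end{thm}

\begin{proof}
We first assume that all $\nu_t$ have degree $k$. By Proposition \ref{prop:filt}(3), the last nonzero term of the degree filtration is semisimple. Hence $F^{k+1}Y=0$ and $F^kY=S$.

\emph{Step 1.} Extend $\pi_\infty$ to a $\mathbb K$-linear map $\mathbb K\ot_{\Q(q)}Y\to\widehat S$. As a $U$-module, its source is a direct sum of copies of $Y$. So every nonzero submodule meets the socle $\mathbb K\ot S$, on which the map is injective. Thus the extended map is injective.

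Put $L=\pi_\infty^{-1}(\widehat\cL(S))\subset Y$. It is a crystal valuation, it extends $\cL(S)$, and $\val_L$ is the stated limit. In the sequence
\[
\cL(S)/q\cL(S)\longrightarrow L/qL\longrightarrow\widehat\cL(S)/q\widehat\cL(S),
\]
the second map is injective and the composite is bijective. So $L$ is saturated.

\emph{Step 2.} Exhaust $Y$ by finite-dimensional subspaces $Y_1\subset Y_2\subset\cdots$. By Step 1, $\val_L$ extends to a norm on $\mathbb K\ot Y_j$. All norms on a finite-dimensional space over the complete field $\mathbb K$ are equivalent. So $L\cap Y_j$ is bounded in coordinates, hence finitely generated and free over $A_0$. The quotient $(L\cap Y_{j+1})/(L\cap Y_j)$ is torsion-free, so a basis of $L\cap Y_j$ extends to one of $L\cap Y_{j+1}$. Therefore $L$ is free.

\emph{Step 3.} Let $L'$ be any crystal valuation extending $\cL(S)$. A crystal valuation on a finite-dimensional $U_n$-module is the direct sum of its intersections with the isotypic components \cite[\S7.2]{KL}. Applying this to $U_nx$ gives $\val_{L'}(x)\le\val_{\cL(S)}(\pi_n^kx)$ for all $n$. So $L'\subset L$. If $L'$ is saturated, then $L'/qL'\to L/qL$ is bijective. In that case $\val_{L'}(x)=0$ implies $\val_L(x)=0$, and $L'=L$. This proves (2).

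\emph{Step 4.} In general, write $S=\bigoplus_kS^k$ according to degree. Choose a submodule $Y^k$ maximal among those which contain $\bigoplus_{j\ne k}S^j$ and meet $S^k$ trivially. Then $Y/Y^k$ is tame with socle $S^k$. The map $Y\to\bigoplus_kY/Y^k$ is the identity on socles, so it is injective.

Let $L$ be the inverse image of the direct sum of the lattices already constructed. It is free, being a submodule of a free module over a principal ideal domain. It is saturated by the argument of Step 1. This proves (1).
\end{proof}

\section*{List of Notations}
\noindent
\begin{tabular}{ll}
$\varpi$, $P_n$, $P^\circ$, $\la^\circ$ & weights and sets of weights (Section \ref{sec:weights})\\
$F^k$, $\gr^k$, $\pi_n^k$ & the degree filtration, its layers, and the projections (Section \ref{sec:deg})\\
$M_n$, $H_n(\nu)$ & tensor products and multiplicity spaces in finite rank (Section \ref{sec:deg})\\
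$\Sigma$, $V^\tau$, $\bV$ & the natural and conatural modules at $q=1$ (Section \ref{sec:classical})\\
$V(\mu,\La)$, $\phi_\La$, $*$ & the data in the multiplicity formula (Section \ref{sec:mult})\\
$\widehat S$, $\pi_\infty$ & the completion of the socle and the map into it (Section \ref{sec:sat})
\end{tabular}

\end{document}
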